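# A Damped Quantum Maximum or Minimum Searching Algorithm and its Optimality

Claude

*Autonomous unpublished manuscript*

**Abstract:** Selecting the smallest or largest of $N$ items is a standard quantum subroutine. With failure rate $\varepsilon$ it is known to take $\Theta(\sqrt{N\ln(1/\varepsilon)})$ queries, but the constant has remained undetermined. We give an algorithm that needs no estimate of the number of solutions. It damps Grover's iteration with one weak measurement per step, whose strength comes from the recurrence of the discrete Chebyshev polynomials. For $\varepsilon\le e^{-2}$ it uses at most $\sqrt{N\ln(1/\varepsilon)}+1.891\sqrt N+O(\log N)$ expected comparisons. We also prove a lower bound for all algorithms. The two bounds fix the optimal expected cost up to an additive $1.891\sqrt N+O(\log N)$, for every failure rate from a constant down to zero, and show that the leading constant is exactly 1. The algorithm reaches the minimum after at most $1.891\sqrt N+O(\log N)$ expected comparisons, improving the previous bound of $2.1094\sqrt N$.

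# 1. Introduction

Many computations repeatedly select the best entry of a large table. When this selection is called many times, each call must fail very rarely, so the price of a small failure rate matters.

Grover's algorithm [1] finds one of $M$ solutions among $N$ items with $O(\sqrt{N/M})$ queries. Long [3] made it exact when $M$ is known, and Boyer et al. [2] treated unknown $M$. Dürr and Høyer [4] repeatedly search below a moving threshold. Their algorithm (DHA) finds the minimum with probability $1/2$ in about $22.5\sqrt N$ steps. Chen et al. [5] replaced its inner search by Long's algorithm, with $M/N$ estimated by sampling. Their algorithm, QUMMSA, has an estimated cost of about $\frac{\pi}{2}(2+\sqrt2+c)\sqrt N$ for a stopping rule that fails with probability $2^{-c}$. Liu et al. [6] refined this design.

Stronger bounds are known in three directions.

- Buhrman et al. [7] showed that search with error $\varepsilon$ takes $\Theta(\sqrt{N\log(1/\varepsilon)})$ queries. Furrow [8] and Wang and Ying [9] obtained this order for the expected cost of minimum finding. The constants in these upper and lower bounds do not match.
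- Explicit constants were studied by Cade et al. [10]. The best bound we know on the expected number of queries spent before the minimum is reached is $2.1094\sqrt N$ as $N\to\infty$, due to Senge [11].
- Wu [12,13] studied fixed comparison budgets. He showed that the law of the output rank after $T$ comparisons is a polynomial of degree at most $2T$, solved the case $T=1$, and nearly solved $T=2$.

In this paper we propose a damped minimum searching algorithm (DMSA) and prove that it is optimal up to an additive term. Let $Q(N,\varepsilon)$ be the optimal expected number of comparisons. We show that

$$Q(N,\varepsilon)=(1+o(1))\sqrt{N\ln(1/\varepsilon)}\qquad\text{when }\varepsilon\to0\text{ and }\ln(1/\varepsilon)=o(N).$$

Theorem 4 gives explicit bounds that hold down to $\varepsilon=0$. The same algorithm lowers the constant $2.1094$ to $16\sqrt\pi/15<1.891$.

We take the outer loop from DHA. Damping Grover's iteration by weak measurements is due to Mizel [14], who evaluated a time-dependent schedule numerically; see also [15,16]. The lower bound uses the polynomial method [17], with symmetrization applied to amplitudes in the spirit of [18]. The extremal property of the discrete Chebyshev polynomials is classical, and related formulas have recently been applied to quantum fast-forwarding [21]. Our contributions are the damping schedule, its exact analysis, and a lossless reduction from comparisons to bit queries that yields the matching lower bound.

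Section 2 presents DMSA, and Section 3 gives its circuit. Section 4 works through a 2-qubit example. Section 5 treats the failure rate, the complexity and optimality. Section 6 concludes, and the longer proofs are in the appendices.

# 2. The DMSA

**Problem:** Given an unsorted database $D$ of $N\ge2$ items, return the index of a minimum. A maximum is found by reversing all comparisons. An algorithm has failure rate $\varepsilon$ if it errs with probability at most $\varepsilon$ on every database. Its cost is its expected number of comparisons on the worst database. $Q(N,\varepsilon)$ is the infimum of the cost over all such algorithms.

**Core idea:** Keep a threshold index $y$, and let $M$ be the unknown number of items below it. Run Grover's iteration, and after each step test weakly whether the register has left its initial state. If $M=0$, the test never fires. For the right test strengths, the probability of $t$ silent steps decays like $e^{-t^2/N}$ for all integers $M\ge1$. One procedure therefore both finds smaller items quickly and certifies the minimum at the optimal rate.

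**Hypotheses:**

(1) The database is accessed through the oracle $|i,j,b\rangle\mapsto|i,j,b\oplus[D[i]<D[j]]\rangle$. Each call is one comparison, whether it is made classically or in superposition.

(2) Ties are broken by index. We write $j\prec y$ for the resulting strict order. Deciding $j\prec y$ takes one comparison, oriented according to whether $j<y$.

(3) Other gates and measurements are exact and are not counted. An algorithm may measure and stop at any time.

Nothing is assumed about the distribution of the values.

**Pseudocode:** Let $|\Psi\rangle=N^{-1/2}\sum_j|j\rangle$ and $P=|\Psi\rangle\langle\Psi|$. The operator $O_y$ flips the sign of every $|j\rangle$ with $j\prec y$, and uses one comparison. Step $t$ uses the measurement operators

$$K_t=P-\lambda_t(I-P),\qquad K_t'=\sqrt{1-\lambda_t^2}\,(I-P),\qquad \lambda_t=\frac{t\,(N-1-t)}{(t+1)(N+t)}. \tag{1}$$

We call the outcome $K_t'$ a *click*.

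**Algorithm 1:** DMSA with an integer parameter $1\le T\le N-1$

| | |
|---|---|
| 1 | Choose $y$ uniformly at random. |
| 2 | Choose $j$ uniformly from all $N$ indices. If $j\prec y$, set $y=j$ and repeat this line. |
| 3 | Prepare $\lvert\Psi\rangle$. |
| 4 | **for** $t=1,\dots,T$ |
| 5 | $\quad$ Apply $O_y$, then measure with $\{K_t,K_t'\}$. |
| 6 | $\quad$ On a click, measure the register to get $j$, set $y=j$ if $j\prec y$, and in either case go to line 2. |
| 7 | **return** $y$. |

Each execution of line 2 begins a *round*. Each execution of line 3 begins a *search*.

# 3. The damped iteration and its circuit

## 3.1 Review of Grover's iteration

Let $1\le M\le N-1$. Let $|\Psi_{good}\rangle$ and $|\Psi_{bad}\rangle$ be the normalized uniform states on the items below $y$ and on the remaining items. Put

$$|\Psi^\perp\rangle=\sqrt{1-\tfrac MN}\,|\Psi_{good}\rangle-\sqrt{\tfrac MN}\,|\Psi_{bad}\rangle,\qquad x=1-\frac{2M}N,\qquad s=\sqrt{1-x^2}.$$

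In the basis $(|\Psi\rangle,|\Psi^\perp\rangle)$, Grover's operator $(2P-I)O_y$ is the rotation

$$(a,b)\mapsto(xa-sb,\ sa+xb). \tag{2}$$

## 3.2 The design of the weak measurement

Let $W|0\rangle=|\Psi\rangle$. Apply $W^{-1}$. If the register is not $|0\rangle$, rotate an ancilla from $|0\rangle$ to $-\lambda_t|0\rangle+\sqrt{1-\lambda_t^2}\,|1\rangle$. Then apply $W$ and measure the ancilla.

This implements (1) with no comparison. For $N=2^n$ we have $W=H^{\otimes n}$, and the circuit has $O(n)$ gates.

Since $K_t=(P+\lambda_t(I-P))(2P-I)$, a silent step is the rotation (2) followed by $b\mapsto\lambda_tb$. After a click the state is $\pm|\Psi^\perp\rangle$. Line 6 then finds an item below $y$ with probability $1-M/N$, and this item is uniform among those below $y$. If $M=0$, the state remains $|\Psi\rangle$ and no click occurs.

## 3.3 The state after $t$ steps

Define polynomials in $x$ by

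$$h_0=1,\qquad h_1=x,\qquad h_{t+1}=(1+\lambda_t)\,x\,h_t-\lambda_th_{t-1}. \tag{3}$$

Let $\rho_t(M)$ be the probability that the first $t$ steps of a search are silent.

**Lemma 1.** For $1\le t\le N-1$ and $1\le M\le N-1$,

$$\rho_{t-1}(M)=h_t^2+\frac{(h_{t-1}-xh_t)^2}{1-x^2}. \tag{4}$$

Moreover, $\rho_{N-1}(M)=0$.

*Proof.* Put $\beta_t=(h_{t-1}-xh_t)/s$. We claim that the unnormalized state just after the $t$-th rotation is $(h_t,\beta_t)$. For $t=1$ it is $(x,s)$, as required.

Rotating $(h_t,\lambda_t\beta_t)$ gives the first coordinate $xh_t-\lambda_t(h_{t-1}-xh_t)=h_{t+1}$. The second coordinate, multiplied by $s$, is

$$(1-x^2)h_t+x(xh_t-h_{t+1})=h_t-xh_{t+1}.$$

This proves the claim. Rotations preserve the norm, which gives (4). Finally, $\lambda_{N-1}=0$, and $h_{N-1}$ vanishes at $M=1,\dots,N-1$ by Appendix A. ∎

The analysis rests on two sequences:

$$\Phi_t=\sum_{M=1}^{N-1}\frac{\rho_t(M)}{M+1},\qquad \varepsilon_t=\prod_{j=1}^{t+1}\frac{N-j}{N+j-1}. \tag{5}$$

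Here $\varepsilon_{-1}=1$, and $\varepsilon_t=0$ for $t\ge N-1$. The $j$-th factor equals $\frac{1-u}{1+u}\le e^{-2u}$ with $u=\frac{2j-1}{2N-1}$. Its reciprocal is $1+\frac{2j-1}{N-j}$. Hence, for $t\le N-2$,

$$\exp\Big(-\frac{(t+1)^2}{N-t-1}\Big)\le\varepsilon_t\le\exp\Big(-\frac{(t+1)^2}{N}\Big). \tag{6}$$

# 4. A 2-qubit example

For $N=4$, formulas (1)–(5) give the exact values in Table 1. No experiment or simulation is involved. The same schedule suppresses all three nonzero values of $M$.

**Table 1** The damped search for $N=4$

| $t$ | $\lambda_t$ | $\rho_t(1)=\rho_t(3)$ | $\rho_t(2)$ | $\Phi_t$ | $\varepsilon_t$ |
|---|---|---|---|---|---|
| 0 | – | 1 | 1 | 13/12 | 3/4 |
| 1 | 1/5 | 7/25 | 1/25 | 67/300 | 3/10 |
| 2 | 1/9 | 1/75 | 1/25 | 7/300 | 1/20 |
| 3 | 0 | 0 | 0 | 0 | 0 |

# 5. Performance

## 5.1 Failure rate

**Lemma 2.** Let $1\le M\le N-1$. The expected number of searches whose threshold has exactly $M$ items below it is at most $1/(M+1)$. The expected number of such rounds is at most $4/(3(M+1))$.

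*Proof.* The first part of the argument is that of [4]. The initial threshold is uniform, and every update moves to a uniformly random smaller item. The first threshold among the $M+1$ lowest items, if there is one, is therefore uniform among them. So the threshold in question occurs with probability at most $1/(M+1)$.

Suppose it occurs, and put $p=M/N$. A round begins a search with probability $1-p$. Another round with the same threshold follows only if that search clicks and line 6 fails to improve $y$. This has overall probability at most $p(1-p)$. The expected number of rounds is thus at most $1/(1-p+p^2)\le4/3$. The expected number of searches is at most $(1-p)/(1-p+p^2)\le1$. ∎

**Lemma 3.** For $0\le T\le N-1$,

$$\Phi_T\le\frac{2N\,\varepsilon_T}{(T+1)(T+2)},\qquad\text{and}\qquad\sum_{t=0}^{N-1}\Phi_t\le\frac{16}{15}\sqrt{\pi N}+\ln N+2 .$$

Appendix B proves this by evaluating $\Phi_t$ exactly.

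**Theorem 1.** DMSA fails with probability at most $2N\varepsilon_T/((T+1)(T+2))$. This is at most $\varepsilon_T$ whenever $(T+1)^2\ge2N$.

*Proof.* A failure requires a search with $M\ge1$ to stay silent for $T$ steps. By Lemma 2 this has probability at most $\Phi_T$. Now apply Lemma 3. ∎

## 5.2 Complexity

Put

$$B_N=\frac{16}{15}\sqrt{\pi N}+4\ln N+2 .$$

**Theorem 2.** For every $T$, the expected number of comparisons made while $y$ is not the minimum is at most $B_N$. The expected total is at most $T+1+B_N$.

*Proof.* A search makes $\sum_{t=0}^{T-1}\rho_t(M)$ expected calls to $O_y$. By Lemma 2, the searches with $M\ge1$ contribute at most $\sum_t\Phi_t$, which Lemma 3 bounds.

Each round makes at most two other comparisons. For $M\ge1$ these contribute at most $\frac83\sum_{M=1}^{N-1}\frac1{M+1}\le\frac83\ln N$.

Once $y$ is the minimum, the algorithm makes $T+1$ comparisons and stops. ∎

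With $T=N-1$, DMSA never stops at a wrong item. It therefore reaches the minimum after at most $1.891\sqrt N+O(\log N)$ expected comparisons. By Markov's inequality, cutting it off after $2B_N\le3.79\sqrt N+O(\log N)$ comparisons returns the minimum with probability at least $1/2$.

## 5.3 Optimality

The sequence $\varepsilon_t$ also limits every other algorithm.

**Theorem 3.** Run any quantum algorithm on $N$ distinct values in uniformly random order. For every $t$,

$$\Pr[\text{it stops after exactly }t\text{ comparisons and is wrong}]\ \ge\ \varepsilon_t\Pr[\text{it stops after exactly }t\text{ comparisons}].$$

In particular, an algorithm limited to $T$ comparisons has failure rate at least $\varepsilon_T$.

The proof is in Appendix C. This bound can be strictly stronger than the degree bound of [12]. For $N=7$ and $T=2$, the degree bound permits success probability $45/56$. Theorem 3 permits only $16/21\approx0.762$, and the true optimum is about $0.717$ [13].

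**Theorem 4 (main result).** Let $T$ be an integer with $\sqrt{2N}\le T\le N-1$, and let $\varepsilon_T\le\varepsilon<\varepsilon_{T-1}$. Then

$$T-1\ \le\ Q(N,\varepsilon)\ \le\ T+\frac{16}{15}\sqrt{\pi N}+4\ln N+3 . \tag{7}$$

Consequently, if $N\ge64$ and $L=\ln(1/\varepsilon)$ satisfies $3\le L\le N$, then

$$\sqrt{NL}-\frac L2-2\ \le\ Q(N,\varepsilon)\ \le\ \sqrt{NL}+\frac{16}{15}\sqrt{\pi N}+4\ln N+3 . \tag{8}$$

*Proof.* The upper bound in (7) follows from Theorems 1 and 2.

For the lower bound we construct a supporting line for $\varepsilon_t$. For $0\le t\le N-1$, put

$$d_t=\varepsilon_{t-1}-\varepsilon_t=\frac{2t+1}{N+t}\,\varepsilon_{t-1}>0 .$$

For $t\le N-2$,

$$\frac{d_{t+1}}{d_t}=\frac{(2t+3)(N-t-1)}{(2t+1)(N+t+1)},$$

which is at most 1 exactly when $2(t+1)^2\ge N$. So $d_t$ first rises and then falls, and it is nonincreasing for $t\ge T$.

Let $\Delta_t=\varepsilon_t-\varepsilon_T-d_T(T-t)$. Then $\Delta_T=0$ and $\Delta_t-\Delta_{t-1}=d_T-d_t$. Hence $\Delta_t\ge0$ for $T\le t\le N-1$.

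On $-1\le t\le T$, the sequence $\Delta_t$ first rises and then falls, so its minimum is at an endpoint. With $z=T^2/N\ge2$, (6) gives

$$\Delta_{-1}=1-\varepsilon_{T-1}\Big(1+\frac{T(2T+1)}{N+T}\Big)\ge1-e^{-z}(1+2z)>0 .$$

Thus $\Delta_t\ge0$ for all $0\le t\le N-1$.

Now take an algorithm with failure rate $\varepsilon$. Let $S$ be the smaller of $N-1$ and its number of comparisons on a uniformly random order. A run that never stops counts as a failure. Theorem 3 gives

$$\varepsilon\ \ge\ \mathbb E\,\varepsilon_S\ \ge\ \varepsilon_T+d_T\,(T-\mathbb E S).$$

Since $\varepsilon<\varepsilon_T+d_T$, we obtain $\mathbb ES>T-1$. This proves (7).

For (8), let $T$ be the least integer with $\varepsilon_T\le\varepsilon$. By (6), $T\le\sqrt{NL}$ and $(T+1)^2\ge L(N-T-1)$. The second inequality gives $T\ge\sqrt{NL}-L/2-1$. This is at least $\sqrt{2N}$ when $N\ge64$ and $3\le L\le N$, so (7) applies. ∎

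As $N\to\infty$, the range covered by (7) tends to $0\le\varepsilon<e^{-2}$. The upper bound in (8) holds for all $N\ge2$ and $L\ge2$: apply Theorems 1 and 2 with $T=\min(N-1,\lceil\sqrt{NL}\rceil-1)$.

Table 2 evaluates these formulas at $\varepsilon=2^{-c}$. The QUMMSA column is the leading term of formula (21) in [5], assuming that its inner search never fails.

**Table 2** Coefficient of $\sqrt N$ in the expected cost as $N\to\infty$

| $c$ | QUMMSA estimate | DMSA, at most | Any comparison algorithm, at least |
|---|---|---|---|
| 10 | 21.07 | 4.53 | 2.63 |
| 20 | 36.78 | 5.62 | 3.72 |
| 40 | 68.20 | 7.16 | 5.26 |
| 100 | 162.44 | 10.22 | 8.32 |

# 6. Conclusions

We have replaced the inner search of DHA by a damped Grover iteration with an explicit schedule. It needs no knowledge of the number of solutions, and the damping adds one ancilla qubit. Its expected cost is optimal up to $1.891\sqrt N+O(\log N)$, which determines the leading constant of minimum finding with small failure rate.

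Two questions remain. We have not determined the best additive term. Also, our sharp upper bound concerns the expected cost, as do the bounds in [5,8,9,11]. Under a hard limit on the number of comparisons, Theorem 3 still applies, but we have not shown that the constant 1 is attained.

# Appendix A

In this appendix we collect the properties of $h_t$. Inner products are sums over $M=1,\dots,N-1$.

We use one classical fact [19, Section 1.5.2]. Consider $n$ points with unit spacing, centred at 0. The monic orthogonal polynomials for the counting measure on these points, the discrete Chebyshev polynomials, satisfy

$$\pi_{t+1}(\xi)=\xi\,\pi_t(\xi)-\frac{t^2(n^2-t^2)}{4(4t^2-1)}\,\pi_{t-1}(\xi),$$

and $\pi_n$ vanishes at all $n$ points.

Recurrence (3) can be written as

$$xh_t=A_th_{t+1}+C_th_{t-1},\qquad A_t=\frac{(t+1)(N+t)}{(2t+1)N},\qquad C_t=\frac{t(N-1-t)}{(2t+1)N}. \tag{A1}$$

We have

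$$A_{t-1}C_t=\frac{t^2((N-1)^2-t^2)}{N^2(4t^2-1)}.$$

So $h_t$ is a nonzero multiple of $\pi_t$, with $n=N-1$ and $\xi=Nx/2$. It has degree $t$ and is orthogonal to all polynomials of lower degree, and $h_{N-1}$ vanishes on the grid. By (3), $h_t(\pm1)=(\pm1)^t$.

Computing $\sum_M xh_th_{t-1}$ in two ways gives $A_{t-1}\|h_t\|^2=C_t\|h_{t-1}\|^2$. Starting from $\|h_0\|^2=N-1$, induction yields, for $t\le N-2$,

$$\frac1{\|h_t\|^2}=\frac{2t+1}{(N+t)\,\varepsilon_t}=\frac1{\varepsilon_t}-\frac1{\varepsilon_{t-1}} .$$

Let $q$ be a polynomial in $M$ of degree at most $t\le N-2$, and expand $q=\sum_{m\le t}c_mh_m$. The point $M=0$ corresponds to $x=1$, so $q(0)=\sum_m c_m$. The Cauchy–Schwarz inequality gives

$$|q(0)|^2\le\Big(\frac1{\varepsilon_t}-1\Big)\sum_{M=1}^{N-1}|q(M)|^2 . \tag{A2}$$

# Appendix B

In this appendix we prove Lemma 3. Write $\langle f\rangle=\sum_{M=1}^{N-1}f/(M+1)$. Let $x_*=1+2/N$, so that $x_*-x=2(M+1)/N$.

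**Two solutions of the recurrence.** We claim that

$$g_t:=h_t(x_*)=1+\frac{t(t+1)}N .$$

This holds for $t=0,1$. The right side satisfies (A1) at $x_*$, because $A_t+C_t=1$ and $(t+1)A_t-tC_t=1+t(t+1)/N$.

Let $R_t=\langle h_t\rangle$. Then $\langle xh_t\rangle=x_*R_t-\frac2N\sum_Mh_t$, and the last sum vanishes for $t\ge1$. So $R_1=x_*R_0-2\varepsilon_0$, and for $t\ge1$ the sequences $R_t$ and $g_t$ obey the same recurrence. Therefore

$$g_{t+1}R_t-g_tR_{t+1}=\lambda_t(g_tR_{t-1}-g_{t-1}R_t).$$

Since $\lambda_t=\frac{t\,\varepsilon_t}{(t+1)\varepsilon_{t-1}}$, induction gives

$$g_tR_{t-1}-g_{t-1}R_t=\frac{2\varepsilon_{t-1}}t\qquad(1\le t\le N-1). \tag{B1}$$

Divide by $g_{t-1}g_t$ and sum, using $R_{N-1}=0$. This gives

$$\frac{R_t}{g_t}=\sum_{m=t+1}^{N-1}\frac{2\varepsilon_{m-1}}{m\,g_{m-1}g_m}. \tag{B2}$$

**An exact formula.** Suppose that $f$ has degree at most $m$ and that $\varphi$ is orthogonal to all polynomials of degree below $m$. Then $\langle\varphi f\rangle=f(x_*)\langle\varphi\rangle$, because $(f-f(x_*))/(M+1)$ is a polynomial of degree below $m$.

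Since $h_t(\pm1)=(\pm1)^t$, the function $p_t=(h_{t-1}-xh_t)/(1-x^2)$ is a polynomial of degree at most $t-1$. Apply the observation above to $(\varphi,f)=(h_t,h_t)$ and to $(\varphi,f)=(h_{t-1}-xh_t,\ p_t)$. By (4),

$$\Phi_{t-1}=g_tR_t+p_t(x_*)\,(R_{t-1}-x_*R_t).$$

We have $x_*g_t-g_{t-1}=2(t+g_t)/N$ and $x_*^2-1=4(N+1)/N^2$. Hence

$$p_t(x_*)=\frac{N(t+g_t)}{2(N+1)}.$$

Eliminate $R_{t-1}$ with (B1), and insert (B2). For $1\le t\le N-1$ we obtain

$$\Phi_{t-1}=\kappa_t\sum_{m=t+1}^{N-1}\frac{2\varepsilon_{m-1}}{m\,g_{m-1}g_m}+\frac N{N+1}\Big(\frac1{g_t}+\frac1t\Big)\varepsilon_{t-1},\qquad\kappa_t=g_t^2-\frac{(t+g_t)^2}{N+1}. \tag{B3}$$

**The first inequality.** For $m>t$ we have $\kappa_t\le g_t^2\le g_{m-1}g_m$ and $1/m\le m/(t+1)^2$. The definition of $\varepsilon_t$ gives the telescoping identity

$$2m\,\varepsilon_{m-1}=(N-m)\varepsilon_{m-2}-(N-m-1)\varepsilon_{m-1}.$$

So the first term of (B3) is at most $(N-t-1)\varepsilon_{t-1}/(t+1)^2$.

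Since $g_t\ge t(t+1)/N$, the second term is at most $(N+t+1)\varepsilon_{t-1}/(t(t+1))$.

Their sum is at most $2N\varepsilon_{t-1}/(t(t+1))$. Taking $t=T+1$ proves the claim for $T\le N-2$. For $T=N-1$, both sides vanish.

**The second inequality.** Put $w=t(t+1)/N$. Since $t+g_t=(t+1)(N+t)/N$, we have $(t+g_t)^2/(N+1)\ge w$, and so $\kappa_t\le1+w+w^2$. Using $t(t+1)\le(t+\frac12)^2$ and convexity,

$$\sum_{t=1}^{m-1}\kappa_t\le\int_0^m\Big(1+\frac{v^2}N+\frac{v^4}{N^2}\Big)dv=m\Big(1+\frac z3+\frac{z^2}5\Big),\qquad z=\frac{m^2}N .$$

We also have $\varepsilon_{m-1}\le e^{-z}$, $g_m\ge1+z$, and

$$g_{m-1}g_m=(1+z)^2-\frac zN\ge\Big(1-\frac1{4N}\Big)(1+z)^2 .$$

Sum (B3) over $t$ and exchange the order of summation in its first term. This gives

$$\sum_t\Phi_t\le\frac{4N}{4N-1}\sum_{m\ge1}F\Big(\frac m{\sqrt N}\Big)+\sum_{m=1}^{N-1}\frac1m,$$

where

$$F(\tau)=e^{-\tau^2}\left[\frac{2(1+\tau^2/3+\tau^4/5)}{(1+\tau^2)^2}+\frac1{1+\tau^2}\right].$$

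The bracket equals $\frac25+\frac{13}{15}(1+\tau^2)^{-1}+\frac{26}{15}(1+\tau^2)^{-2}$, so $F$ decreases on $[0,\infty)$. Direct differentiation shows that

$$F(\tau)=\frac{32}{15}e^{-\tau^2}+\frac{13}{15}\,\frac{d}{d\tau}\,\frac{\tau e^{-\tau^2}}{1+\tau^2}.$$

Hence

$$\sum_{m\ge1}F(m/\sqrt N)\le\sqrt N\int_0^\infty F(\tau)\,d\tau=\frac{16}{15}\sqrt{\pi N}.$$

For $N\ge2$, the factor $4N/(4N-1)$ adds less than 1. The harmonic sum is at most $1+\ln N$. This proves Lemma 3. ∎

# Appendix C

In this appendix we prove Theorem 3. The statement is trivial for $t\ge N-1$, so fix $t\le N-2$ and an index $i$.

Consider the event that the algorithm stops after exactly $t$ comparisons and outputs $i$. Keep all random bits and measurement outcomes in the state. The probability of the event is then $\|f\|^2$ for an unnormalized vector $f$. Each coordinate of $f$ is a polynomial of degree at most $t$ in the comparison bits [17].

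**Reducing a comparison to one bit.** Let $\sigma$ be a bijection from the other indices to $\{1,\dots,N-1\}$, and give each other index $j$ a bit $z_j$. Define a database by

$$D[i]=0,\qquad D[j]=(-1)^{z_j}\sigma(j). \tag{C1}$$

The number of items below $i$ is the Hamming weight $|z|$.

Fix $\sigma$. A comparison of two distinct items is decided by the sign of the one with larger absolute value. Every comparison bit is therefore constant, or equal to $z_j$ or $1-z_j$ for a single $j$. Thus $f(\sigma,z)$ has degree at most $t$ in $z$, even when the algorithm compares two items other than $i$.

**Symmetrization.** Let $\psi_\sigma(M)$ be the average of $f(\sigma,z)$ over all $z$ with $|z|=M$. A product of $r$ distinct bits averages to $\binom Mr/\binom{N-1}r$. So each coordinate of $\psi_\sigma$ is a polynomial in $M$ of degree at most $t$.

Let $P_M$ be the average of $\|f(\sigma,z)\|^2$ over all $\sigma$ and all $z$ of weight $M$. By convexity, $\mathbb E_\sigma\|\psi_\sigma(M)\|^2\le P_M$. Equality holds at $M=0$, where there is only one $z$. Apply (A2) to each coordinate, sum, and average over $\sigma$. The result is $P_0\le(1/\varepsilon_t-1)\sum_{M\ge1}P_M$, that is,

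$$\sum_{M=1}^{N-1}P_M\ \ge\ \varepsilon_t\sum_{M=0}^{N-1}P_M . \tag{C2}$$

For uniform $\sigma$ and uniform $z$ of weight $M$, the order defined by (C1) is uniform among the orders with $M$ items below $i$. Indeed, its distribution is invariant under permutations of the other indices, and these act transitively on such orders.

In a uniformly random order, $M$ is uniform on $\{0,\dots,N-1\}$, and the output $i$ is wrong exactly when $M\ge1$. Dividing (C2) by $N$ and summing over $i$ proves the theorem. ∎

**Access to the values.** The lower bounds in Theorem 4 remain valid if the values are arbitrary integers and a query may apply any unitary determined by one value $D[j]$. This includes value queries and the threshold oracles with arbitrary phases used in [5]. We follow the Ramsey argument of [20].

Fix $\eta>0$. Colour each set of $N$ integers by the probabilities of all the events $(t,i)$ above, on all $N!$ arrangements of the set, rounded to multiples of $\eta$. There are finitely many colours. By Ramsey's theorem there are integers $v_{-(N-1)}<\dots<v_{N-1}$ whose $N$-element subsets all have the same colour.

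Replace each value $r$ in (C1) by $v_r$. Each query still depends on a single bit $z_j$, so (C2) holds. On these databases the probabilities depend only on the order, up to $\eta$. Theorem 3 therefore holds up to an error $O(N\eta)$ for a random arrangement of one such subset. Letting $\eta\to0$ in the proof of Theorem 4 gives the claim.

The argument needs a sufficiently large range of values. We make no lower-bound claim for a small known range.
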